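\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\hi}{top}
\DeclareMathOperator{\lo}{bot}

\begin{document}

\title[Dead-end depth is not a commensurability invariant]{Unbounded dead-end depth is not a commensurability invariant, whatever the generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $k\ge3$ we construct a finitely generated group $G$ with a subgroup $H$ of index $k$ such that dead-end depth is unbounded on $G$ for every finite generating set and bounded on $H$ for every finite generating set. This cannot happen when $k=2$. We also give a finitely presented group which has unbounded depth for every finite generating set, but has a subgroup of finite index which does not.

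\medskip
\noindent Keywords: dead-end depth, commensurability, small cancellation, Heisenberg group.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $S$ be a finite generating set of an infinite group and write $\abs{g}_S$ for word length. The \emph{dead-end depth}, or \emph{depth}, of $g$ is the least value of $\abs{x}_S$ for which $\abs{gx}_S>\abs{g}_S$. Cleary \& Taback \cite{CT} found elements of arbitrarily large depth in the lamplighter group. Cleary \& Riley \cite{CR} asked whether this phenomenon is independent of the generating set, and whether it is a quasi-isometry invariant. Riley \& Warshall \cite{RW} answered both questions with groups in which depth is unbounded for one generating set and at most two for another.

Such examples show that depth is a feature of the Cayley graph. They leave untouched the two properties that belong to the group itself: having unbounded depth for \emph{every} finite generating set, and having bounded depth for \emph{every} finite generating set. We show that passing to a subgroup of finite index can turn the first into the second.

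\begin{theorem}\label{Thm G}
For every $k\ge3$ there is a finitely generated group $G$ with a normal subgroup $H$ of index $k$ such that $G$ has unbounded depth with respect to every finite generating set, while $H$ has bounded depth with respect to every finite generating set.
\end{theorem}

So neither property is invariant under commensurability or quasi-isometry. The range of $k$ is best possible:

\begin{proposition}\label{index two}
If $H$ has index two in an infinite finitely generated group $G$, then there are finite generating sets $S$ of $G$ and $T$ of $H$ such that depth is unbounded on $(G,S)$ if and only if it is unbounded on $(H,T)$.
\end{proposition}

Depth is bounded for every generating set in hyperbolic groups \cite{Bogop}, virtually abelian groups \cite{W1} and groups with more than one end \cite{Lehnert}. Warshall \cite{W2} proved that it is unbounded for every generating set in the Heisenberg group $H_3(\Z)$. The groups known to show both behaviours include the lamplighter group and soluble Baumslag--Solitar groups \cite{W3}, and $H_3(\Z)\times\Z$, an example of Bagnoud \& Bodart \cite{BB}. (According to \cite{W2}, the published proof for the finitely presented group of \cite{RW} contains an error. We do not use it.) Silva \cite{Silva} treats wreath products and surveys the subject.

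The groups in Theorem~\ref{Thm G} are not finitely presentable, and we do not know whether finitely presented examples exist. For finitely presented groups we prove the following, in which one of the two groups keeps its universal quantifier. Let $\omega(v,w)=\operatorname{Im}(\bar v_1w_1+\bar v_2w_2)$ on $\C^2$. The five-dimensional Heisenberg group is $\C^2\times\R$ with the product
$$(v,t)(w,s)=\bigl(v+w,\ t+s+\tfrac12\omega(v,w)\bigr).$$
It contains the lattice $N=\Z[i]^2\times\frac12\Z$. The unitary map $\zeta(v_1,v_2)=(iv_2,v_1)$ has order $8$ and acts on $N$ by $(v,t)\mapsto(\zeta v,t)$.

\begin{theorem}\label{Thm K}
The finitely presented group $K=N\rtimes\langle\zeta\rangle$ has unbounded depth with respect to every finite generating set. Its subgroup $N$, of index $8$, has bounded depth with respect to some finite generating set.
\end{theorem}

Our group $G$ is a limit of hyperbolic groups in the manner of Olshanskii, Osin \& Sapir \cite{OOS}. It is built by graphical small cancellation \cite{Gruber,Ollivier}, and a free quotient is kept alive as in Rips' construction \cite{Rips}. Arzhantseva, Cashen, Gruber \& Hume \cite{ACGH} used graphical small cancellation to show that strong contraction of an element can depend on the generating set. Here all generating sets have to be controlled at once. What tells $G$ from $H$ is that word metrics on $G$ are roughly invariant under conjugation by $G$, while word metrics on $H$ are not. We add relations between words which are nearly equally long for $G$ but of very different lengths for $H$. This steers geodesics of $G$ into dead ends and keeps geodesics of $H$ out of them.

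We will use a form of Warshall's Fuzz Lemma \cite{W1}.

\begin{lemma}\label{fuzz}
Depth is unbounded if and only if there is $C$ such that, for every $R$, some $g$ satisfies $\abs{gx}_S\le\abs{g}_S+C$ whenever $\abs{x}_S\le R$.
\end{lemma}

\begin{proof}
If depth is unbounded, take $C=0$. If it is at most $D$, then $C+1$ successive moves of length at most $D$ increase $\abs{g}_S$ by more than $C$.
\end{proof}

Section~\ref{model K} gives a model for word metrics on $K$ and $N$, from which Theorem~\ref{Thm K} is deduced in Section~\ref{proof K}. Section~\ref{free} establishes the failure of conjugation invariance. Section~\ref{model G} sets up the small cancellation model for $G$, and Section~\ref{proof G} proves Theorem~\ref{Thm G}. Proposition~\ref{index two} is proved in Section~\ref{two}. Generating sets are taken to be symmetric throughout.

\section{A polygon model for $K$}\label{model K}

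A \emph{polygon} is a finite sequence $e_1,\dots,e_m$ of \emph{edges} in $\C^2$. It \emph{represents}
$$(e_1,0)\cdots(e_m,0)=\Bigl(\sum_je_j,\ \tfrac12\sum_{j<j'}\omega(e_j,e_{j'})\Bigr),$$
and we call the second coordinate its \emph{area}. Let $\norm{\cdot}$ be a norm whose unit ball $P$ is a polytope. Let $\delta(v,t)$ be the infimum of the lengths $\sum\norm{e_j}$ of polygons representing $(v,t)$. It is comparable to $\abs v+\abs t^{1/2}$.

The infimum is attained by a polygon with boundedly many edges, each a positive multiple of a vertex of $P$. Indeed, any edge can be replaced by a palindromic sequence of such edges without changing length or area. Now fix the total length in each vertex direction. The area is an affine function of the way length is shared between two edges in the same direction. So it is greatest and least on polygons using each direction once. These are related by transpositions of adjacent edges, and each transposition can be made continuously using one extra edge. So every intermediate area is attained with boundedly many edges, and compactness applies.

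A shortest polygon of length $n$ has diameter comparable to $n$, since its area is at most a constant times $n$ times its diameter. Inserting edges $u$ and $-u$ at two vertices which differ by $w$ changes the area by $\omega(u,w)$. Hence, for some $C$,
\begin{equation}\label{area}
\delta(v,t+s)\le\delta(v,t)+C\abs{s}/\delta(v,t).
\end{equation}

The next lemma adapts an estimate of Stoll \cite{Stoll} to finite extensions.

\begin{lemma}\label{rough}
Let $S$ be a finite generating set of $\Gamma$, where $\Gamma$ is $N$ or $K$. There is a $\Gamma/N$-invariant polytope $P$, with vertices in $\Q[i]^2$, for which $\abs{g}_S-\delta(g)$ is bounded on $N$. If $\Gamma=N$, then $P$ is the convex hull of the projection of $S$.
\end{lemma}

\begin{proof}
Call $v$ the \emph{position} of $(v,t)\zeta^j$. Let $P$ be the convex hull of the vectors $\zeta^jv(\gamma)/\abs\gamma$. Here $\zeta^j$ ranges over $\Gamma/N$, and $\gamma$ ranges over the non-empty words on $S$ of length at most $[\Gamma:N]$ that represent elements of $N$, with position $v(\gamma)$.

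Take a geodesic word of length $n$ for $(v,t)\in N$. The positions of its prefixes trace a polygon of area $t+O(n)$. Follow the cosets of these prefixes in $\Gamma/N$, erasing loops as they close. The displacements along the erased loops form a second polygon, which ends at $v$ and has length at most $n$. At all times it is within $O(1)$ of the first, because the unerased part has bounded length. So it also has area $t+O(n)$, and \eqref{area} gives $\delta(v,t)\le n+O(1)$.

Conversely, take a shortest polygon for $(v,t)$ as above, of length $n$. Replace an edge $\ell\,\zeta^jv(\gamma)/\abs\gamma$ by $y\gamma^{\lfloor\ell/\abs\gamma\rfloor}y^{-1}$, where $y$ is a fixed word in the coset $N\zeta^j$. After a bounded correction of position we have a word of length $n+O(1)$ for some $(v,t+O(n))$. Regard it as a product of factors of bounded length in $N$. Its partial products move by bounded steps over a distance comparable to $n$. So inserting a generator of $N$ and its inverse between suitable factors costs $O(1)$, and changes the area by any prescribed amount up to a fixed multiple of $n$, with error $O(1)$. Boundedly many such insertions and a bounded central correction give $(v,t)$.
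\end{proof}

\section{Proof of Theorem~\ref{Thm K}}\label{proof K}

Let $S$ generate $K$ and take $P$ from Lemma~\ref{rough}. It is invariant under $\zeta$, and so under $\zeta^2=i$. Let $A$ be the greatest area of a closed polygon of length $1$. Then $\delta(0,An^2)=n$.

We first find an optimal closed polygon that is invariant under multiplication by $i$. (For central symmetry this argument appears in \cite{AK,W2}.) Cut an optimal polygon, with edges in vertex directions, into four arcs $\gamma_j$ of equal length, representing $(w_j,A_j)$. As $\sum w_j=0$,
$$A=\sum_jA_j+\tfrac12\omega(w_1+w_2,w_2+w_3)\le\sum_j\bigl(A_j+\tfrac14\abs{w_j}^2\bigr).$$
The closed polygon $\gamma_j,i\gamma_j,-\gamma_j,-i\gamma_j$ has length $1$ and area $4A_j+\abs{w_j}^2$. So one of these four is optimal. Write its edges as $\ell_ju_j$, where $\ell_j>0$ and the $u_j$ are vertices of $P$. Their real span $W$ is a complex subspace.

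\begin{lemma}\label{absorb}
For fixed $v\in\C^2$ and large $n$, some polygon of length at most $n$ ends at $v$ and has area $An^2+O_v(1)$.
\end{lemma}

\begin{proof}
Suppose $W=\C^2$, and write $v=\sum\varepsilon_ju_j$ with $\varepsilon_j\in\R$. For each sign, the polygon with edges $\pm(n'\ell_j\pm\varepsilon_j)u_j$ ends at $v$. It has length $n'\pm\sum\varepsilon_j$ and area $An'^2\pm Ln'+O_v(1)$, where $L$ depends only on the $\varepsilon_j$. Taking $n'=n\mp L/2A$ makes the area $An^2+O_v(1)$ and the length $n\pm(\sum\varepsilon_j-L/2A)$. One of the signs gives the result.

Otherwise $W$ is a complex line spanned by a vector in $\Q[i]^2$. The eigenvalues of $\zeta$ are not in $\Q[i]$, so $\C^2=W\oplus\zeta W$. Write $v=w+w'$ accordingly. As $\zeta$ is an isometry exchanging the two summands, we may assume $\norm{w'}\le\norm{w}$. Reorder the edges to make our planar polygon convex, which does not decrease its area, and scale it by $n$. The vector $-w$ is a non-negative combination of two consecutive edge directions. Delete the arc with displacement $-w$ at that corner, and append the edge $w'$ to what remains. The result ends at $v$, has length at most $n-\norm w+\norm{w'}$, and has area $An^2+O_v(1)$.
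\end{proof}

By Lemma~\ref{absorb} and \eqref{area}, each fixed $x\in N$ satisfies $\delta((0,t)x)\le\delta(0,t)+o(1)$ as $t\to\infty$. Every element of $K$ is within a bounded distance of $N$. So Lemmas~\ref{rough} and~\ref{fuzz} show that depth is unbounded on $(K,S)$.

\medskip

We turn to $N$. Let $T$ consist of the elements $((z,0),0)$ with $\abs z\le R_1$ and $((0,z),0)$ with $\abs z\le R_2$, where $z\in\Z[i]$. This set generates $N$ when $R_1,R_2\ge2$. Its norm has the form $\norm{v_1}_1+\norm{v_2}_2$. Fix $\varepsilon=10^{-6}$. Taking $R_1\gg R_2\gg1$ and rescaling the norm, we arrange that
$$\norm z_1\le\varepsilon\abs z,\qquad\abs z\le\norm z_2\le(1+\varepsilon)\abs z.$$
We claim that for $0\le\lambda\le1$,
\begin{equation}\label{shrink}
\delta((v_1,\lambda v_2),t)\le\delta((v_1,v_2),t)-\tfrac12(1-\lambda)\abs{v_2}.
\end{equation}
By iteration and continuity we may assume $\lambda\ge1/2$. Lengths and areas are sums of contributions from the two coordinate planes. Let $\gamma$ be the projection to the second plane of a shortest polygon for $((v_1,v_2),t)$, with length $\ell$ and area $A'$. We could replace $\gamma$ by a straight edge together with a square in the first plane. So
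$$\ell\le(1+\varepsilon)\abs{v_2}+4\varepsilon\abs{A'}^{1/2}\le(1+\varepsilon)\abs{v_2}+4\varepsilon\ell,$$
and $\ell\le(1+6\varepsilon)\abs{v_2}$. Hence $\gamma$ stays within $2\sqrt\varepsilon\abs{v_2}$ of the real line through $v_2$, and $\abs{A'}\le\abs{v_2}^2/100$. Scaling $\gamma$ by $\lambda$ saves length at least $(1-\lambda)\abs{v_2}$. It changes the area by at most $(1-\lambda)\abs{v_2}^2/50$. We restore the area by inserting $u$ and $-u$ at the ends of $\lambda\gamma$, with $u$ perpendicular to $v_2$ and $\abs u\le(1-\lambda)\abs{v_2}/25$. This proves \eqref{shrink}.

Given $g=((v_1,v_2),t)\in N$, let $z$ be a positive multiple of $v_2$, or arbitrary if $v_2=0$. By \eqref{shrink}, multiplying $g$ on the right by $((0,z),0)$ increases $\delta$ by at least $\abs z/2$. Take $\abs z$ to be a large constant and replace $((0,z),0)$ by a nearest element $x$ of $N$. By Lemma~\ref{rough}, $\abs{gx}_T>\abs g_T$ and $\abs x_T$ is bounded independently of $g$. This completes the proof of Theorem~\ref{Thm K}.

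\section{Word metrics on subgroups of a free group}\label{free}

From now until Section~\ref{two} we fix $k\ge3$. Let $\phi:F(a,b)\to\Z$ be the exponent sum of $a$.

\begin{proposition}\label{not invariant}
For every finite generating set $T$ of $\phi^{-1}(k\Z)$, the function $\abs{a^{-1}ga}_T-\abs g_T$ is unbounded on $\phi^{-1}(k\Z)$.
\end{proposition}

\begin{proof}
Think of $\phi$ as height on the Cayley tree. Let $D=\max\phi(T)$, a positive multiple of $k$. Let $C_0$ be the greatest length of an element of $T$ in the tree. A $T$-path passes within $C_0$ of any given vertices of the segment between its ends, in order. So if $1=z_0,\dots,z_j=h$ lie in order on $[1,h]$, then
\begin{equation}\label{variation}
D\abs h_T\ge\sum_i\abs{\phi(z_i)-\phi(z_{i-1})}-2jC_0.
\end{equation}
Let $\hi(h)$ and $\lo(h)$ be the greatest and least heights on $[1,h]$. Put
$$\kappa^+(h)=D\abs h_T-2\hi(h)+\phi(h),\qquad\kappa^-(h)=D\abs h_T+2\lo(h)-\phi(h).$$
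Both are bounded below, by \eqref{variation}. Call $h$ an \emph{$R$-peak} if $\hi(h)$ exceeds the heights of both ends of $[1,h]$ by at least $R$. Define \emph{$R$-valleys} similarly. Suppose $s\in T$ has $\phi(s)=D$, and $s'\in T$ does not commute with $s$. The elements $s^ns's^{-n}$ are arbitrarily high peaks with $\kappa^+$ bounded. So the least value of $\kappa^+$ on $R$-peaks, an integer which is non-decreasing in $R$, equals a constant $m^+$ for all $R\ge R_0$. Increasing $R_0$, the same holds for $\kappa^-$ on $R$-valleys, with a constant $m^-$.

Take $R$ large. Choose an $R$-peak $h_+$ with $\kappa^+(h_+)=m^+$ and an $R$-valley $h_-$ with $\kappa^-(h_-)=m^-$. By \eqref{variation}, height on $[1,h_\pm]$ is monotone on each side of an extreme vertex, up to an error $C_1$ independent of $R$. Let $x_0=1,x_1=h_+,x_2=h_+h_-,\dots,x_{2n}=g$ be the partial products of $g=(h_+h_-)^n$. Let $z_i$ be a highest vertex of $[x_{i-1},x_i]$ for odd $i$, and a lowest for even $i$. One of $[x_i,z_i]$ and $[x_i,z_{i+1}]$ rises and the other falls. So their common part $[x_i,x_i']$ has heights within $C_1$ of $\phi(x_i)$. With $x_0'=1$ and $x_{2n}'=g$, it follows that $[1,g]$ is the concatenation of the segments $[x_{i-1}',x_i']$, and that these contain the $z_i$.

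A $T$-geodesic from $y_0=a$ to $y_{2n}=ga$ passes in order through vertices $y_i$ within $C_0$ of $x_i'$. If $R>R_0+C_0+C_1$, then the elements $y_{i-1}^{-1}y_i$ are alternately $R_0$-peaks and $R_0$-valleys, and $z_i$ is an extreme vertex of $[y_{i-1},y_i]$. Modulo $k$ we have $\phi(x_i)\equiv0$, $\phi(y_i)\equiv1$ and $\kappa^+\equiv-2\hi$. So for odd $i$,
$$\kappa^+(y_{i-1}^{-1}y_i)\equiv m^++2\not\equiv m^+\pmod k,$$
and therefore $\kappa^+(y_{i-1}^{-1}y_i)\ge m^++1$. For even $i$ we have $\kappa^-(y_{i-1}^{-1}y_i)\ge m^-$. On summing over $i$, the height terms add up to $\phi(g)-2\sum(-1)^i\phi(z_i)$, both for the $y_i$ and for the $x_i$. Hence
$$D\abs{a^{-1}ga}_T\ge nD(\abs{h_+}_T+\abs{h_-}_T)+n\ge D\abs g_T+n.\qedhere$$
\end{proof}

\section{A small cancellation model for $G$}\label{model G}

Let $G_0$ be free on $X_0=\{a,b,c,e,u,v\}$. We obtain $G_n$ from $G_{n-1}$ by adding a \emph{level}. This consists of a new letter $t_n$, finitely many reduced words on $X_{n-1}$ called \emph{strands}, and the relation $t_n=U$ for each strand $U$. We put $X_n=X_{n-1}\cup\{t_n\}$. Thus $G_n$ is a quotient of $G_{n-1}$, and $G$ will be the limit of these quotients.

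Let $\pi$ delete all letters other than $a^{\pm1}$ and $b^{\pm1}$. Every strand will have trivial image in $F(a,b)$. So $\pi$ is defined on $G_n$ and on $G$, and $H_n=(\phi\pi)^{-1}(k\Z)$ and their limit $H$ are normal of index $k$. In this section we lay down rules for the levels and show that they bound depth in $H$.

\subsection*{The shape of a level}
Each level has finitely many \emph{markers}. These are words $vu^jv$, more than twice as long as every earlier strand. An occurrence of the inverse of a marker counts as an occurrence of the marker.

\begin{definition}
A reduced word on $X_n$ is \emph{$n$-neutral} if it contains no marker of level at most $n$, it contains no $c^{\pm2}$, and its letters $t_m^{\pm1}$ are adjacent only to letters $e^{\pm1}$.
\end{definition}

A strand of level $n$ has the form $z_0\mu_1z_1\cdots\mu_qz_q$. The $\mu_i$ are markers of level $n$, and no marker is used twice in the level. The $z_i$ are $(n-1)$-neutral, contain no marker of level $n$, and begin and end with letters from $\{a^{\pm1},e^{\pm1}\}$. We allow $z_0$ and $z_q$ to be empty. If both are, the strand is \emph{plain}.

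A \emph{cycle} is the cyclic reduction of $UU'^{-1}$, for distinct strands $U,U'$ of the same level $n$. We require cycles to be $(n-1)$-neutral as cyclic words, and to contain no markers of level $n$ apart from the $\mu_i$. The \emph{relators} of level $n$ are the cycles and the words $t_n^{-1}U$, up to cyclic permutation and inversion.

Finally, the level has a parameter $p_n$, with $p_n\ge5(\abs\mu+\abs z)$ for all its words $\mu$ and $z$. Every strand must have at least $200p_n$ letters. Any $p_n$ consecutive letters of a relator of level $n$ then include a marker of level $n$. Fewer than $p_n$ letters cancel at each end of a strand when a cycle is formed.

Join two \emph{poles} by paths reading the strands of level $n$ and by an edge $t_n$, and fold common prefixes and suffixes. The simple closed paths of the resulting graph read the relators of level $n$. In the disjoint union of these graphs each marker is read only once. So pieces in a relator of level $n$ are shorter than $p_n$, and the graphical $C'(1/100)$ condition holds. We use two presentations of $G_n$: the one on $X_n$ by all relators of level at most $n$, and the one on $X_{n-1}$ omitting those that contain $t_n$. Greendlinger's lemma \cite[\S V.4]{LS} extends to graphical presentations \cite{Ollivier}, \cite[\S2]{Gruber}, and here it reads as follows.

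\begin{lemma}\label{Greendlinger}
In either presentation, a non-empty reduced word representing $1$ contains a \emph{shell}: a subword of a relator, of level $m$ say, which omits at most $3p_m$ of its letters.
\end{lemma}

In particular $G_n$ is hyperbolic. Also, a geodesic word of $G_{n-1}$ for a non-trivial element of the kernel of $G_{n-1}\to G_n$ contains a shell of a cycle of level $n$, and so has length more than $p_n$.

We identify paths in Cayley graphs with their labels. Fix one of the presentations. A reduced path is \emph{taut} if it contains no subword of a relator, of any level $m$, omitting at most $10p_m$ letters. Two reduced paths are \emph{compatible} if no relator loop, of any level $m$, is covered except for at most $6p_m$ edges by one subpath of each. Geodesics are taut. A reduced path containing no markers of the presentation is taut, and is compatible with every taut path.

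\begin{lemma}\label{overlap}
\textup{(i)} Taut paths, and paths belonging to a compatible pair, are quasi-geodesics with constants depending only on the presentation.

\textup{(ii)} For every $D$ there is $R$ such that two compatible paths, with initial points within $D$ and terminal points within $D$, have a common subpath that omits at most $R$ edges at each end of each.
\end{lemma}

\begin{proof}
Let $M$ bound the lengths of the relators. For (i), let $\gamma$ be any path with the same ends as such a path $\beta$. If $\beta\gamma^{-1}$ is non-empty, then it has a cancellation or a shell, and a shell has more than $3p_m$ edges in $\gamma$. Cancelling, or replacing the shell by the rest of its relator, shortens $\gamma$ and removes at most $M$ edges from $\beta$. So $\abs\beta\le M\abs\gamma$.

For (ii), apply the same moves to a loop $\beta_1\gamma\beta_2^{-1}\gamma'$. Suppose that both $\beta_i$ are longer than $M$ and that $\gamma,\gamma'$ are non-empty. A shell then meets only one of $\gamma,\gamma'$, and by compatibility it has more than $3p_m$ edges there. So if both $\beta_i$ are longer than $M(\abs\gamma+\abs{\gamma'}+1)$, they have a common vertex. Also, compatible paths with the same ends coincide, since otherwise the reduced form of $\beta_1\beta_2^{-1}$ would contain a shell. By (i) and hyperbolicity the $\beta_i$ fellow-travel. Apply the first observation near each end, and the second between the two vertices it gives.
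\end{proof}

\subsection*{Metrics}
If a finite set $S\subset G_0$ generates $G_n$, let $\rho_S$ be its word metric. If a finite set $T\subset H_0$ generates $H_n$, put $\rho_T(x,y)=\abs{\bar x^{-1}\bar y}_T$ for $x,y\in G_n$. Here $\bar x$ is the element $xa^{-j}$ of $H_n$ with $0\le j<k$. By a \emph{metric} $\rho$ we mean one of these. It makes sense on all later groups, and $\rho(x,xy)$ depends only on $y$ and the coset $H_nx$. A \emph{$\rho$-geodesic} is a geodesic in the Cayley graph of $S$ or of $T$.

At certain stages we will declare a metric $\rho_T$ to be \emph{active}, and it then stays active. When level $n$ is added, finitely many metrics on $G_{n-1}$ are \emph{watched}, including all the active ones. We write $O(1)$ for a quantity bounded in terms of the watched metrics and of the data fixed at earlier stages. We require $p=p_n$ to be large compared with the finitely many such quantities that arise in this section.

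Let $\Lambda=O(1)$ bound $\rho(x,xy)$ for watched $\rho$ and $y\in X_{n-1}^{\pm1}$. The \emph{$\rho$-length} of a taut path in $G_{n-1}$ is the $\rho$-distance between its ends. By Lemma~\ref{overlap}(i) and hyperbolicity, it is additive up to $O(1)$ when the path is cut in two. We say that $\rho$ \emph{prefers} the strand $U$ at $x$ if, in $G_{n-1}$,
$$\rho(x,xU)+100\Lambda p\le\rho(x,xU')$$
for every other strand $U'$ of level $n$. Our last two rules are these.
\begin{itemize}
\item[(A)] For watched $\rho$, every strand has $\rho$-length at least $200\Lambda p$, wherever it starts.
\item[(B)] Every active metric prefers a plain strand at every point. (The strand may depend on the metric and the point.)
\end{itemize}

A cycle of level $n$, repeated in both directions, labels a taut \emph{line} in $G_{n-1}$. An \emph{arc} is a subpath of a line of at most one period. Let $L$ denote the $\rho$-length of a period of the line under discussion. In $G_n$ the ends of an arc are also joined by the rest of the period. So, for watched $\rho$,
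\begin{equation}\label{half}
\parbox{0.85\textwidth}{an arc with both ends within $O(1)$ of a lift of a $\rho$-geodesic of $G_n$ has $\rho$-length at most $L/2+O(1)$.}
\end{equation}
Call a taut path in $G_{n-1}$ \emph{$\rho$-light} if every arc it contains has $\rho$-length at most $L/2-20\Lambda p$. By (A), arcs with at most $5p$ edges are light. So are taut paths with no marker of level $n$.

\begin{lemma}\label{light}
Let $\beta$ be a reduced path on $X_n$ with no marker of level $n$. Replace each edge $t_n^{\pm1}$ by a strand which $\rho$ prefers there, and reduce. If the result $\beta'$ is taut in $G_{n-1}$, and its markers of level $n$ are just those of the inserted strands, then $\beta'$ is $\rho$-light.
\end{lemma}

\begin{proof}
We need only consider an arc in $\beta'$ containing a marker. This marker belongs to an inserted strand $U$. Let $U'$ be the other strand of the cycle. The arc contains no marker of $U'$. Otherwise two consecutive markers of the arc, on either side of a pole, would come from letters $t_n$ and $t_n^{-1}$ of $\beta$ with a freely trivial word between them. So the arc overhangs $U$ by fewer than $p$ edges at each end. Let $\ell$ and $\ell'$ be the $\rho$-lengths of $U$ and $U'$. The arc has $\rho$-length at most $\ell+2\Lambda p+O(1)$, whereas
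$$L\ge\ell+\ell'-4\Lambda p-O(1)\ge2\ell+96\Lambda p-O(1).\qedhere$$
\end{proof}

If $\rho$ is active and $\beta$ is $n$-neutral, the inserted strands are plain and are adjacent only to letters $e^{\pm1}$. So nothing cancels, and $\beta'$ is $(n-1)$-neutral and $\rho$-light. We call it the \emph{expansion} of $\beta$.

\begin{lemma}\label{shell}
Let $\rho$ be watched, let $\alpha_1,\alpha_2$ be $\rho$-geodesics in $G_n$, and let $\beta$ be $\rho$-light. Suppose that $\alpha_1^{-1}\gamma_1\beta\gamma_2\alpha_2\gamma_3$ is a loop in $G_n$, where the $\gamma_i$ are words on $X_{n-1}$ of length $O(1)$, and that its lift to $G_{n-1}$ is not a loop. Then there is an arc $\sigma$, omitting at most $3p$ edges of a period, whose first $p$ edges lie within $O(1)$ of the lift of $\alpha_1$ and whose last $p$ edges lie within $O(1)$ of the lift of $\alpha_2$.

Consequently, the $\rho$-distance between the ends of a $\rho$-light path is the same in $G_n$ as in $G_{n-1}$.
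\end{lemma}

\begin{proof}
A geodesic between the ends of the lift contains a shell $\sigma$ of a cycle of level $n$. Its $\rho$-length is at least $L-3\Lambda p-O(1)$. By hyperbolicity, $\sigma=\sigma_1\sigma_0\sigma_2$, where the three parts, some possibly empty, lie within $O(1)$ of the lifts of $\alpha_1$, $\beta$ and $\alpha_2$. As $\sigma_0$ is $(n-1)$-neutral, Lemma~\ref{overlap}(ii) shows that all but $O(1)$ of it is a subpath of $\beta$. So its $\rho$-length is at most $L/2-20\Lambda p+O(1)$. By \eqref{half}, each of $\sigma_1,\sigma_2$ has $\rho$-length at most $L/2+O(1)$. Each therefore has $\rho$-length at least $17\Lambda p-O(1)$, and so has more than $p$ edges.

This is impossible if $\alpha_2$ is a point. So a $\rho$-geodesic of $G_n$ between the ends of $\beta$ lifts to one between the ends of $\beta$ in $G_{n-1}$.
\end{proof}

\begin{lemma}\label{tie}
If $\rho_S$ is watched, then the $S$-length of $t_n$ in $G_n$ is the least $S$-length in $G_{n-1}$ of a strand of level $n$.
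\end{lemma}

\begin{proof}
Let $\alpha$ be an $S$-geodesic word for $t_n$. Choose a strand $U$ for which $\alpha U^{-1}$ has least $X_{n-1}$-length in $G_{n-1}$. We claim that this element is trivial, which suffices. If not, a geodesic word for it contains a shell $\sigma$ of level $n$. This splits into a part near $\alpha$ and a part running along $U^{-1}$. By \eqref{half} and (A), the second part has more than $10p$ edges. By Lemma~\ref{overlap}(ii) it shares a marker with $U^{-1}$. So the line of $\sigma$ is translated forward one period by $h=\alpha U^{-1}U'\alpha^{-1}$, for some strand $U'$. Replacing $\sigma$ by the rest of its cycle gives a shorter word, which represents $h^{-1}\alpha U^{-1}=\alpha U'^{-1}$. This contradicts the choice of $U$.
\end{proof}

\subsection*{Depth for active metrics}
Suppose $\rho=\rho_T$ becomes active once $G_{n_0}$ has been built. The constants $E$, $r$ and $m$ below are fixed at that stage, and they are the same for all later groups.

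\begin{lemma}\label{touch}
There is $E$ such that for all $n\ge n_0$ and all $D$ there is $R$ with the following property. Suppose a $\rho$-geodesic $\alpha$ and an $n$-neutral path $\beta$ in $G_n$ have initial points within $D$ and terminal points within $D$. Then every vertex of $\beta$, except the first $R$ and the last $R$, is joined to a vertex of $\alpha$ by a word on $X_{n_0}$ of length at most $E$.
\end{lemma}

\begin{proof}
For $n=n_0$, both paths are uniform quasi-geodesics in a hyperbolic group, and this defines $E$. Suppose $n>n_0$, and let $\beta'$ be the expansion of $\beta$. Lift $\alpha$ to $G_{n-1}$ and join its ends by an $X_{n-1}$-geodesic $\alpha'$. The images of $\alpha'$ and $\beta'$ are compatible for the presentation of $G_n$ on $X_{n-1}$. For relators of level less than $n$, this is because $\alpha'$ is taut and $\beta'$ is neutral. For cycles of level $n$, \eqref{half} and lightness leave $\rho$-length at least $20\Lambda p-O(1)$ uncovered, and so more than $6p$ edges.

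By Lemma~\ref{overlap}(ii), $\alpha'$ and $\beta'$ share a subpath which omits boundedly many edges of $\beta'$. Its lift along $\alpha'$ is $(n-1)$-neutral, and has ends within $O(1)$ of the lift of $\alpha$. Apply the case $n-1$, noting that vertices of $\beta$ are vertices of $\beta'$.
\end{proof}

\begin{proposition}\label{bounded}
If $\rho_T$ is ever declared active, then $(H,T)$ has bounded depth.
\end{proposition}

\begin{proof}
Take $r$ large, and then $m$ large enough that $\abs{c^m}_T>2r$ in $H_{n_0}$. The word $c^m$ is light at every later level, so this inequality persists by Lemma~\ref{shell}. A \emph{pincer} in $G_n$ consists of $\rho$-geodesics $\alpha_+,\alpha_-$ and a path $\gamma\beta\gamma'$ joining their initial points, such that
\begin{itemize}
\item $\alpha_\pm$ ends at $c^{\pm m}$ and avoids the $T$-ball of radius $r$ about $1$;
\item $\beta$ is $n$-neutral, and $\gamma,\gamma'$ are words on $X_{n_0}$ of length at most $E$.
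\end{itemize}
We show by induction on $n$ that there are no pincers.

In $G_{n_0}$, the path $c^{2m}$ from $c^{-m}$ to $c^m$ lies in a neighbourhood of $\alpha_+\cup\beta\cup\alpha_-$ whose radius is independent of $r$ and $m$. Its middle part is far from $\alpha_\pm$. So for large $r$ it fellow-travels $\beta$ for a long time. By Lemma~\ref{overlap}(ii), $\beta$ contains $c^{\pm2}$, contrary to neutrality.

Now suppose there is a pincer in $G_n$, with $n>n_0$. Replacing $\beta$ by its expansion gives a configuration of the same kind in $G_n$, except that $\beta$ is now $(n-1)$-neutral and $\rho$-light. Among all configurations of this second kind, choose one with $\abs{\alpha_+}+\abs{\alpha_-}$ least. If the loop $\alpha_+^{-1}\gamma\beta\gamma'\alpha_-c^{2m}$ lifts to a loop, we have a pincer in $G_{n-1}$, which is impossible. So Lemma~\ref{shell} supplies an arc $\sigma$.

Apply Lemma~\ref{touch} in $G_{n-1}$ to the first $p$ edges of $\sigma$. All but $O(1)$ of their vertices are joined to the lift of $\alpha_+$ by words on $X_{n_0}$ of length at most $E$. So one of them, $z_+$, is joined in this way to a vertex other than the initial one. Choose $z_-$ likewise on the last $p$ edges of $\sigma$. In $G_n$, the vertices $z_+$ and $z_-$ are joined the other way round the cycle by an arc of at most $5p$ edges. This arc is $(n-1)$-neutral and $\rho$-light. Use it in place of $\beta$, and discard the initial parts of $\alpha_\pm$. This contradicts minimality and completes the induction.

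Suppose some $g\in H$ had $\abs{gc^{\pm m}}_T\le\abs g_T$ for both signs. The same would hold for a lift of $g$ in $H_n$, for large $n$. Since $\abs{c^m}_T>2r$, geodesics from $g^{-1}$ to $c^{\pm m}$ would avoid the ball of radius $r$. They would form a pincer with $\gamma\beta\gamma'$ empty. So every element of $H$ has depth at most $\abs{c^m}_T$.
\end{proof}

\section{Proof of Theorem~\ref{Thm G}}\label{proof G}

We must choose the levels so that every generating set of $H$ becomes active and every generating set of $G$ acquires deep dead ends.

A \emph{block} at stage $n$ is an $n$-neutral word $w$ which begins and ends with $e$ and has $\pi(w)=1$. Products of blocks are blocks. For a metric $\rho$ on $G_n$ and $j\in\Z/k\Z$, put
$$\lambda_\rho(w,j)=\lim_{B\to\infty}\rho(a^j,a^jw^B)/B.$$
As $w^B$ is taut, this limit is positive and $\rho(a^j,a^jw^B)-B\lambda_\rho(w,j)$ is bounded. Say that $\rho$ is \emph{balanced} on $w$ if $\lambda_\rho(w,j)$ is independent of $j$. Every $\rho_S$ is balanced on every block.

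We maintain a \emph{current block} $w$ on which no active metric is balanced. Initially $w=e$ and no metric is active. New markers are always taken longer than $w$. So $w$ remains a block, and by Lemma~\ref{shell} adding a level does not change $\lambda_\rho(w,j)$ when $\rho$ is watched.

\begin{lemma}\label{level}
Suppose $\rho$ is a metric on $G_{n-1}$ that is balanced on $w$. We can add a level obeying the rules of Section~\ref{model G}, with $\rho$ watched, with $p_n$ and the markers as large as we please, and with either of the following as its non-plain strands.
\begin{itemize}
\item[(a)] One strand $Me\tau s$, which $\rho$ prefers at every point. Here $s$ is the reduced form of $exe^{-1}$ for a given $x\in X_{n-1}^{\pm1}$, and $\tau$ is a given letter $t_m$ with $m<n$. If $x=c^{\pm1}$ we also allow $\tau=e$.
\item[(b)] When $\rho=\rho_S$, strands $M_ie\tau^{(i)}e^i$ for $1\le i\le l$, whose $S$-lengths differ by at most $\abs e_S$ and are less than those of the plain strands. Here the $\tau^{(i)}$ are given distinct letters $t_m$ with $m<n$.
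\end{itemize}
The words $M$ and $M_i$ are $(n-1)$-neutral, end with $v$, and use only letters from $X_0$, $w$ and $x$. The word $M$ begins with $v$.
\end{lemma}

\begin{proof}
For $0\le j<k$ let $f_j=a^jw^Ba^{-j}$. Write $\mu$ for a new marker, different at each occurrence. The plain strands are $U_j=\mu f_j\mu\cdots f_j\mu$, with $(1+\theta_j)kq$ copies of $f_j$. The words $M$ and $M_i$ have the same form, but with $q$ copies of each of $f_0,\dots,f_{k-1}$. In case (a) we put $\mu s^{-1}$ at the front of $M$, so that the strand has trivial image under $\pi$.

Let $\rho'$ be watched, let $\lambda(j)=\lambda_{\rho'}(w,j)$, and let $\bar\lambda$ be the mean of these $k$ numbers. Starting in the coset of $a^i$, the $\rho'$-lengths of $U_j$ and of a non-plain strand are
$$kqB\,(1+\theta_j)\lambda(i+j)\qquad\text{and}\qquad kqB\,\bar\lambda,$$
up to errors independent of $B$. For active $\rho'$ we have $\min\lambda<\bar\lambda$. So we can choose small positive rationals $\theta_j$ such that, for every active $\rho'$ and every $i$, the numbers $(1+\theta_j)\lambda(i+j)$ are distinct and the least is below $\bar\lambda$. For $\rho'=\rho$ they all exceed $\bar\lambda$. Put $p=10B\abs w$. Choose $q$ large, with each $\theta_jq$ an integer, then the markers, and then $B$ large. Rules (A) and (B) hold, as do the comparisons with the plain strands asserted in (a) and (b).

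In case (b), prefix each $M_i$ by the least power of $e$ that makes its strand at least as long as the longest non-plain strand was. Each extra letter changes $S$-length by at most $\abs e_S$, and the powers needed are bounded independently of $B$.

It remains to check the cycles. Where two markers partly cancel they leave $v^{-1}u^jv$ or $vu^jv^{-1}$, which are not markers. Two prefixed powers of $e$ leave a power of $e$. Two ends of type (b) leave $\tau^{(i)}e^{i-i'}(\tau^{(i')})^{-1}$ with $i\ne i'$. Nothing else cancels, so the cycles have the required form.
\end{proof}

\subsection*{Combs}
Fix a stage $n_1$ and a metric $\rho$ on $G_{n_1}$ that is balanced on $w$. Let $C$, which depends only on $G_{n_1}$ and $\rho$, bound the $\rho$-length of a letter and the error in adding $\rho$-lengths when a taut path in $G_{n_1}$ is cut in two. Let $\eta$ be a geodesic word on $X_{n_1}$, and let $\xi=x_1\cdots x_l$ be one of the words
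$$c^{\pm1}\eta\,c^{\pm1}\qquad\text{or}\qquad c^{\pm1}\eta\,e^{1-i}\quad(i\ge1).$$
The signs are chosen so that the letters $c^{\pm1}$ do not cancel. The second word need not be reduced.

A \emph{comb} for $\xi$ is a sequence of $l$ levels of type (a), with new letters $\tau_1,\dots,\tau_l$. The non-plain strand of the $j$-th is $M_je\tau_{j-1}s_j$, where $s_j=ex_je^{-1}$ and $\tau_0=e$. Substituting these strands in turn shows that the last letter $\tau=\tau_l$ satisfies
$$\tau=\nu\,e\,\xi\,e^{-1},\qquad\text{where }\nu=M_leM_{l-1}e\cdots M_1e^2.$$
The word $\nu$ is $n_1$-neutral. Thus $\rho$-geodesics to $\tau$ are made to finish along the arbitrary word $\eta$, while active metrics reach $\tau$ by a plain strand. The next lemma makes the first half of this precise.

\begin{lemma}\label{comb}
Suppose levels $n_1+1,\dots,n$ form one or more such combs, all of whose markers are longer than all the words $\xi$. Let $\tau$ be the last letter of one of them. If its word $\xi$ has the first form, let $\beta$ be a positive power of $e\tau e$. If it has the second, let $\beta=Me\tau e^i$, where $M$ is an $n$-neutral word on $X_{n_1}$ ending with $v$. Let $\beta_0$ be the reduced word obtained by substituting $\nu e\xi e^{-1}$ for $\tau$. Then $\beta_0$ is taut in $G_{n_1}$, and for every $x$ the distance $\rho(x,x\beta)$ in $G_n$ equals $\rho(x,x\beta_0)$ in $G_{n_1}$.
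\end{lemma}

\begin{proof}
Descend one level at a time, substituting the non-plain strand for the letter of that level if it occurs, and reducing. No marker of an inserted strand is affected by the reduction. The word on $X_m$ so obtained consists of suffixes of $\eta$, which we call copies, and of stretches containing no markers of level at most $m$. No marker straddles the end of a copy. Distinct copies are separated by $M_l$.

So a subword shared with a relator of level $m'\le m$ meets at most one copy, and has fewer than $p_{m'}$ letters on each side of it. Its part in the copy is at most half the relator if $m'\le n_1$, as $\eta$ is geodesic. It is shorter than $p_{m'}$ otherwise. Hence the word is taut in $G_m$. Its markers of level $m+1$ are those of the strands just inserted, which $\rho$ prefers. By Lemmas~\ref{light} and~\ref{shell}, the distance between its ends is the same in $G_m$ as in $G_{m+1}$.
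\end{proof}

\subsection*{Activating a generating set of $H$}
Suppose $T$ generates $H_{n_1}$ and $\rho=\rho_T$ is not active. If $\rho$ is not balanced on $w$, we declare it active at once. Suppose it is balanced on $w$.

The function $\abs{a^{-1}ha}_T-\abs h_T$ is unbounded on $H_{n_1}$. For if it were bounded, taking minima over the fibres of $\pi$ would contradict Proposition~\ref{not invariant} for $\pi(T)$. So there is a geodesic word $\eta$ for which the variation of $\rho(x,x\eta)$ with $x$ is as large a multiple of $C$ as we wish. Add a comb for $\xi=c^{\pm1}\eta c^{\pm1}$. Consider the block $w_1=e\tau e$ at the new stage, and the block $w_2=e\nu c\nu^{-1}e$ at stage $n_1$. By Lemma~\ref{comb}, and because powers of $w_2$ are taut,
\begin{align*}
\lambda_\rho(w_1,j)&\approx\rho(a^j,a^j\nu)+\rho(a^j\nu,a^j\nu\eta),\\
\lambda_\rho(w_2,j)&\approx2\rho(a^j,a^j\nu).
\end{align*}
The right-hand sides are computed in $G_{n_1}$, and the errors are at most an absolute constant times $C$. As $j$ varies, $a^j\nu$ runs through all the cosets. So $\rho$ cannot be balanced on both blocks. If it is not balanced on $w_2$, discard the comb, return to stage $n_1$, and put $w'=w_2$. Otherwise keep the comb and put $w'=w_1$.

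For each of the finitely many metrics $\rho'$ concerned,
$$\lambda_{\rho'}(w^iw'^{\,i'},j)-i\lambda_{\rho'}(w,j)-i'\lambda_{\rho'}(w',j)$$
is bounded independently of $i,i'\ge1$. Take $i'$ large and then $i$ much larger. Then neither $\rho$ nor any active metric is balanced on $w^iw'^{\,i'}$. Make this the current block and declare $\rho$ active.

\subsection*{Making a dead end for a generating set of $G$}
Suppose $S$ generates $G_{n_1}$, and let $d\ge1$. Take $\rho=\rho_S$, and put $C'=C+\abs e_S$ and $R=C'+d$. List the elements $g_1,\dots,g_l$ of the $S$-ball of radius $R$ in $G_{n_1}$, and let $\eta_i$ be a geodesic word on $X_{n_1}$ for $g_i^{-1}$. For each $i$ add a comb for $c^{\pm1}\eta_ie^{1-i}$, with last letter $\tau^{(i)}$ and associated word $\nu_i$. Then add a level $n$ of type (b), with non-plain strands $V_i=M_ie\tau^{(i)}e^i$.

In $G_{n-1}$ we have $V_i=W_i\eta_i$, where $W_i=M_ie\nu_iec^{\pm1}$. By Lemma~\ref{comb}, the $S$-length of $V_i$ in $G_{n-1}$ is that of the taut word $W_i\eta_i$ in $G_{n_1}$. This is at least $\abs{W_i}_S+\abs{g_i}_S-C$, with these lengths taken in $G_{n_1}$. By Lemmas~\ref{tie} and~\ref{level}(b), the $S$-length of $t_n$ in $G_n$ is at least that of $V_i$ in $G_{n-1}$ minus $\abs e_S$. Also $t_ng_i=W_i$ in $G_n$.

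We take all later $p_m$ so large that $\abs{t_n}_S$ never changes, which is possible by the remark after Lemma~\ref{Greendlinger}. Every $x\in G$ with $\abs x_S\le R$ lifts to some $g_i$ of the same length. So, in $G$,
\begin{equation}\label{pocket}
\abs{t_nx}_S\le\abs{t_n}_S+C'-\abs x_S\qquad\text{whenever }\abs x_S\le R.
\end{equation}
Choose $y$ in this ball with $\abs{t_ny}_S$ greatest. Then $\abs y_S\le C'$ by \eqref{pocket}. So $t_ny$ has depth greater than $R-C'=d$ in $(G,S)$.

\subsection*{Conclusion}
List the finite symmetric subsets of $G_0$ as $S_1,S_2,\dots$ and those of $H_0$ as $T_1,T_2,\dots$, each occurring infinitely often. At step $d$, first activate $\rho_{T_d}$, provided that $T_d$ generates the current $H_n$ and is not yet active. Then make an element of depth greater than $d$ for $S_d$, provided that $S_d$ generates the current $G_n$.

Since $G_0$ and $H_0$ are finitely generated, a finite set which generates $G$ or $H$ generates $G_n$ or $H_n$ for all large $n$. So every finite generating set of $G$ has elements of arbitrarily large depth. Every finite generating set of $H$ is eventually activated, and has bounded depth by Proposition~\ref{bounded}. This completes the proof of Theorem~\ref{Thm G}.

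\medskip

By \eqref{pocket}, every path from $t_n$ to infinity must first come about $d$ steps closer to the identity. So $G$ even has unbounded \emph{retreat depth} for every finite generating set. In $H_3(\Z)$ retreat depth is always bounded \cite{W2}.

\section{Dead-end depth in index two}\label{two}

We prove Proposition~\ref{index two}. Take a finite generating set of $G$, and an element $g$ of it outside $H$. Replace each generator $s\in H$ by $gs$, and add inverses. This gives a generating set $S$ disjoint from $H$. Then $T=S^2$ generates $H$, and $\abs h_S=2\abs h_T$ for all $h\in H$. Every element of $G$ is within $S$-distance $1$ of $H$. So the condition in Lemma~\ref{fuzz} holds for $(G,S)$ if and only if it holds for $(H,T)$.

\medskip

We do not know whether, in index three or more, the roles of $G$ and $H$ in Theorem~\ref{Thm G} can be exchanged.

\end{document}
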